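\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsfonts,amsthm,a4wide,tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\def\Ghat{\widehat G}
\def\Vhat{\widehat V}
\def\NP{\mathrm{NP}}
\def\RP{\mathrm{RP}}
\def\planartutte{\textsc{PlanarTutte}}
\def\problem#1#2#3{
\begin{list}{}{\itemsep=-2pt \leftmargin=\parindent}
 \item {\it Name.} #1
 \item {\it Instance.} #2
 \item {\it Output.} #3
\end{list}}

\title{A short proof of inapproximability\\ for the planar Tutte polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Goldberg and Jerrum proved that, unless $\RP=\NP$, the Tutte polynomial $T(G;x,y)$ of a planar graph has no fully polynomial randomised approximation scheme when $q=(x-1)(y-1)$ lies outside $[0,5]$ and three kinds of edge weight can be implemented from $(x,y)$. We give a short proof of their theorem. It uses one gadget, whose analysis comes down to colouring a few triangles, and the only hardness result it assumes is that of finding a maximum independent set in a planar graph. The proof needs just two of the three edge weights, and it works for every $q\notin\{1,2\}$. It follows that approximation is NP-hard at every rational point with $x<-1$ or $y<-1$, apart from those with $q=1$ or $q=2$, where exact evaluation is known to be easy.
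\end{abstract}

\section{Introduction}

\subsection{The Tutte polynomial and its evaluation}

Graphs may have loops and parallel edges unless they are called simple. Write $\kappa(V,A)$ for the number of components of the graph $(V,A)$. A connected graph $G=(V,E)$ has Tutte polynomial
\begin{equation}\label{eq:tutte}
T(G;x,y)=\sum_{A\subseteq E}(x-1)^{\kappa(V,A)-1}(y-1)^{|A|-|V|+\kappa(V,A)}.
\end{equation}
Throughout, $q$ stands for $(x-1)(y-1)$, and $0^0=1$. Each pair of rationals $(x,y)$ gives a computational problem.
\problem{$\planartutte(x,y)$.}{A connected planar graph $G$.}{$T(G;x,y)$.}
Insisting that $G$ be connected only strengthens a hardness result. Following the classification for general graphs by Jaeger, Vertigan and Welsh~\cite{JVW}, Vertigan~\cite{Vertigan} determined the complexity of this problem. It takes polynomial time if $q\in\{1,2\}$ or $(x,y)=\pm(1,1)$, and is \#P-hard at all other rational points.

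\subsection{Approximating the Tutte polynomial}

A \emph{fully polynomial randomised approximation scheme} (FPRAS) estimates $T(G;x,y)$ to within a factor $e^{\varepsilon}$, with probability at least $3/4$, in time polynomial in $1/\varepsilon$ and the size of~$G$. We call $\planartutte(x,y)$ \emph{NP-hard to approximate} if estimating $|T(G;x,y)|$ to within a factor~$2$ is NP-hard under polynomial-time Turing reductions. An FPRAS for such a problem, amplified by taking medians, would give $\NP\subseteq\mathrm{BPP}$, which implies $\RP=\NP$~\cite{Ko}.

Hardness results are conveniently stated in terms of \emph{shifts}. Informally, $(x,y)$ can be shifted to $(x',y')$ if some fixed graph, evaluated at $(x,y)$, behaves like a single edge evaluated at $(x',y')$; the definition is in Section~\ref{sec:implement}. For unrestricted graphs and $q\notin\{0,1,2\}$, Goldberg and Jerrum~\cite[Theorem~2]{GJ08} ruled out an FPRAS, assuming $\RP\ne\NP$, whenever there are shifts to points $(x_1,y_1)$ and $(x_2,y_2)$ with $|y_1|>1$ and $|y_2|<1$. Their reduction, from minimum 3-way cut, does not give planar graphs.

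\subsection{Approximation on planar graphs}

In a second paper, Goldberg and Jerrum obtained the same conclusion for planar graphs under two further hypotheses: that $q\notin[0,5]$, and that there is a third shift, to a point with $y_3<0$ \cite[Theorem~8]{GJ12}.\footnote{Numbering follows the arXiv version. The statement there names the unrestricted problem, but it is the planar statement that is proved and then used.} They reduce from planar independent set. Their gadget suppresses unwanted configurations by cancellation, so its weights have to be implemented exponentially close to the roots of certain polynomials. To show that the wanted configurations do not cancel, they extend a theorem of Woodall for $q>5$ and apply one of Jackson and Sokal for $q<0$.

Later work gives the stronger conclusion of \#P-hardness at many points. Kuperberg~\cite{Kuperberg} treats $x,y<0$ with $q>4$, using the Solovay--Kitaev theorem and postselected quantum computation. Galanis, Goldberg and Herrera-Poyatos~\cite{GGH} and Bencs, Huijben and Regts~\cite{BHR} implement arbitrary weights to exponential precision, recover exact values from approximate ones by a search procedure, and then appeal to Vertigan's theorem. Closer to the present paper is the proof by Guo and Zhang~\cite{GZ} that approximately counting the $q$-colourings of a planar graph is NP-hard for each integer $q\geq4$. They make the dominant colourings encode optimal solutions of a planar partitioning problem, coalition structure generation, which was already known to be NP-hard~\cite{VPJ,BKKZ}. As they are counting colourings, they have no cancellation to contend with.

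Here we prove the theorem of~\cite{GJ12} without tuning any weights, without any theorem on the sign of the chromatic polynomial, and without any hardness result for exact evaluation. The new ingredient is a construction in which every dominant configuration contracts to a graph whose chromatic polynomial is visibly a product of factors $q$, $q-1$ and $q-2$. The resulting Theorem~\ref{thm:main} has no need of the third shift and holds for all $q\notin\{1,2\}$. Corollary~\ref{cor:regions} deduces that $\planartutte(x,y)$ is NP-hard to approximate when
\begin{enumerate}
\item $\min(x,y)<-1$ and $q\notin\{1,2\}$; or
\item $x<1$, $y<1$, $q>2$ and $(x,y)\neq(-1,-1)$.
\end{enumerate}
These regions contain all four regions of~\cite{GJ12}. They also contain the chromatic points $(1-q,0)$ for every rational $q>2$, and the half-line $x<-1$, $y=1$, which was left open in~\cite{GJ08}. We make no claim of \#P-hardness.

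Several of the ideas are borrowed. The use of one huge edge weight together with one close to $-1$ comes from~\cite{GJ08}. Starting from planar independent set, and enforcing independence through a loop created by contraction, comes from~\cite{GJ12}. Our wheels rest on the correspondence between multicuts in a star and vertex covers~\cite{GVY}, and on the familiar use of an even cycle as a two-state switch (see, for example, \cite{Lichtenstein}).

\subsection{The multivariate formulation}

For a graph $G=(V,E)$ with edge weights $w:E\to\mathbb Q$, put
$$Z(G;q,w)=\sum_{A\subseteq E}w(A)\,q^{\kappa(V,A)-1},\qquad\text{where } w(A)=\prod_{e\in A}w(e).$$
This is the usual multivariate Tutte polynomial~\cite{Sokal} divided by~$q$, a normalisation that lets us include $q=0$ at no cost. A number in place of $w$ denotes a constant weight function. For connected~$G$, comparison with~(\ref{eq:tutte}) gives
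\begin{equation}\label{eq:TZ}
Z(G;q,y-1)=(y-1)^{|V|-1}\,T(G;x,y).
\end{equation}
If $q$ is a positive integer then, by inclusion--exclusion, $q\,Z(G;q,-1)$ is the number of proper $q$-colourings of~$G$. In particular, the polynomial $Z(G;q,-1)$ vanishes identically when $G$ has a loop.

\section{Technical preparation}

\subsection{Implementing edge weights}\label{sec:implement}

Fix $(x,y)$. Let $\varUpsilon$ be a plane graph with two distinct terminals $s$ and~$t$ on its outer face, and define
$$Z_{st}(\varUpsilon)=\sum_{A:\,s\sim t}(y-1)^{|A|}q^{\kappa(V(\varUpsilon),A)-1},\qquad
Z_{s|t}(\varUpsilon)=\sum_{A:\,s\not\sim t}(y-1)^{|A|}q^{\kappa(V(\varUpsilon),A)-2}.$$
The sums run over the sets $A\subseteq E(\varUpsilon)$ that do, and do not, connect $s$ to~$t$. When both are non-zero, $\varUpsilon$ \emph{implements} the weight $w^*=Z_{st}(\varUpsilon)/Z_{s|t}(\varUpsilon)$ and \emph{shifts} $(x,y)$ to the point $(x',y')=(1+q/w^*,1+w^*)$. For $q\neq0$ this is the notion of shift used in~\cite{GJ12}. A shift can exist only if $y\ne1$. We may take $\varUpsilon$ to be connected, because a component without terminals multiplies both sums by the same factor.

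Suppose that an edge of weight $w^*$ in some weighted graph is replaced by a copy of~$\varUpsilon$ with edge weights $y-1$. Then
\begin{equation}\label{eq:replace}
Z(\text{new graph})=Z_{s|t}(\varUpsilon)\,Z(\text{old graph}).
\end{equation}
Indeed, a set $A\subseteq E(\varUpsilon)$ acts on the rest of the graph like a present edge if $s\sim t$ and like an absent edge otherwise, and in each case the exponent of~$q$ above counts the additional components that it creates. The replacement preserves planarity.

We need two standard examples~\cite{JVW}. The \emph{$k$-thickening} consists of $k$ parallel edges. It has $Z_{s|t}=1$ and $Z_{st}=y^k-1$, so $k$ parallel edges of weight $y-1$ are interchangeable with one edge of weight $y^k-1$. The \emph{$k$-stretch} is a path with $k$ edges. It has $Z_{st}=(y-1)^k$ and $Z_{s|t}=(y-1)^{k-1}(1+x+\dots+x^{k-1})$. When these are non-zero it gives
\begin{equation}\label{eq:stretch}
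y'=1+\frac{y-1}{1+x+\dots+x^{k-1}}.
\end{equation}

\subsection{The gadget}\label{sec:gadget}

Let $G=(V,E)$ be a connected simple plane graph with $n$ vertices and $m\geq1$ edges. Its dual $G^*$ is connected. Each face of $G^*$ contains exactly one vertex $u\in V$, and is bounded by a closed walk whose length is the degree $d_u$ of~$u$. We turn $G^*$ into a graph~$\Ghat$ in two steps, shown in Figure~\ref{fig:gadget}.

\medskip\noindent{\it Red edges.}\quad
For each edge $e=uv$ of $G$, let $f$ and $g$ be the ends of the dual edge, in either order (possibly $f=g$). Replace the dual edge by four new vertices $a_e,b_e,c_{e,u},c_{e,v}$ and the seven \emph{red} edges
$$fa_e,\quad a_eb_e,\quad b_ec_{e,u},\quad b_ec_{e,v},\quad c_{e,u}c_{e,v},\quad c_{e,u}g,\quad c_{e,v}g,$$
with $c_{e,u}$ drawn on the side facing~$u$. Call the vertices of $G^*$ and the vertices $b_e$ \emph{even}, and the vertices $a_e$, $c_{e,u}$ and $c_{e,v}$ \emph{odd}.

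The face containing $u$ is now bounded by a closed walk of length $4d_u$, made up of the walks $f,a_e,b_e,c_{e,u},g$ for the edges $e$ at~$u$. We call it the \emph{rim} of~$u$. Its $4d_u$ positions are alternately even and odd. (A vertex of $G^*$ may occupy several positions; this does no harm.)

\medskip\noindent{\it Spokes.}\quad
Add each $u\in V$ as a vertex, called a \emph{hub}, and join it to every position on its rim by two parallel edges, called \emph{spokes}. At one arbitrarily chosen odd position of each rim, add a third spoke.

\begin{figure}[t]
\centering
\begin{tikzpicture}[line width=0.6pt,
 ev/.style={draw,circle,fill=gray!30,minimum size=8mm,inner sep=0pt},
 od/.style={draw,circle,fill=white,minimum size=8mm,inner sep=0pt},
 hub/.style={draw,rectangle,minimum size=7mm}]
\node[ev] (f) at (0,0) {$f$};
\node[od] (a) at (2,0) {$a_e$};
\node[ev] (b) at (4,0) {$b_e$};
\node[od] (cu) at (5.8,0.7) {$c_{e,u}$};
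\node[od] (cv) at (5.8,-0.7) {$c_{e,v}$};
\node[ev] (g) at (8.2,0) {$g$};
\node[hub] (u) at (4,2.6) {$u$};
\node[hub] (v) at (4,-2.6) {$v$};
\draw[red,very thick] (f)--(a) (a)--(b) (b)--(cu) (b)--(cv)
  (cu)--(cv) (cu)--(g) (cv)--(g);
\foreach \z in {f,a,b,cu,g} \draw[dashed] (u)--(\z);
\foreach \z in {f,a,b,cv,g} \draw[dashed] (v)--(\z);
\end{tikzpicture}
\caption{The gadget for an edge $e=uv$. Even vertices are shaded and hubs are square. Solid lines are red edges, and each dashed line stands for two or three parallel spokes.}
\label{fig:gadget}
\end{figure}

\medskip
The resulting graph $\Ghat$ is connected and planar. Denote its vertex set by~$\Vhat$, its set of red edges by~$R$ and its set of spokes by~$S$. Then $|R|=7m$ and $|S|=16m+n$.

\section{Proving inapproximability}

\subsection{The starting point}

We reduce from the following problem.
\problem{\textsc{Planar Independence Number}.}{A connected simple planar graph $G$ with at least one edge.}{The size $\alpha(G)$ of a maximum independent set of~$G$.}
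Garey, Johnson and Stockmeyer~\cite{GJS} showed that vertex cover is NP-complete for planar graphs. Independent sets are the complements of vertex covers, and $\alpha$ is additive over components, so the problem above is NP-hard. Fix an instance~$G$, embed it in the plane, and form~$\Ghat$.

\subsection{The gadget analysed}

For $A\subseteq S$, let $\varGamma_A$ be the graph obtained from $(\Vhat,R)$ by merging each component of $(\Vhat,A)$ into a single vertex. Call $A$ \emph{admissible} if $\varGamma_A$ has no loop, that is, if $A$ does not connect the two ends of any red edge.

For an independent set $I$ of $G$, let $A_I$ consist of all the spokes from hubs in~$I$ to odd positions and all the spokes from hubs outside~$I$ to even positions. Thus
$$|A_I|=\sum_{u\in V}4d_u+|I|=8m+|I|.$$
Let $h(I)$ be the number of edges of $G$ with neither end in~$I$.

\begin{lemma}\label{lem:colour}
If $I$ is independent, then $A_I$ is admissible and
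$$Z(\varGamma_{A_I};q,-1)=(q-2)^m(q-1)^{|I|+2h(I)}.$$
\end{lemma}

\begin{proof}
Every edge $e$ of $G$ has an end outside~$I$, and the spokes of $A_I$ at that hub connect $b_e$ to both ends of the dual edge. Since $G^*$ is connected, the even vertices and the hubs outside~$I$ form a single component of $(\Vhat,A_I)$. Call it~$r$. As $I$ is independent, no odd vertex lies on the rims of two of its members. So each $u\in I$ forms a component with the odd vertices on its rim, and we call this component $u$ as well. The other odd vertices are singleton components.

The graph $\varGamma_{A_I}$ can therefore be built from the vertex~$r$ as follows, ignoring parallel edges. For an integer $q\geq3$, we count at each step the ways of extending a proper $q$-colouring.
\begin{itemize}
\item Add each $u\in I$, adjacent to~$r$. There are $q-1$ ways for each.
\item For each edge $e=uv$ with $u\in I$, add $c_{e,v}$, adjacent to $r$ and~$u$. There are $q-2$ ways.
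\item For each edge $e=uv$ with neither end in~$I$, add $a_e$, adjacent to~$r$, and add $c_{e,u}$ and $c_{e,v}$, forming a triangle with~$r$. There are $(q-1)^2(q-2)$ ways.
\end{itemize}
No loop appears, so $A_I$ is admissible. The product of these counts is the number of proper colourings in which $r$ has a given colour, which is $Z(\varGamma_{A_I};q,-1)$. The claimed identity is between polynomials in~$q$, so it holds for all~$q$.
\end{proof}

\begin{lemma}\label{lem:largest}
The largest admissible sets have size $8m+\alpha(G)$. They are precisely the sets $A_I$ with $I$ a maximum independent set of~$G$.
\end{lemma}

\begin{proof}
Let $A$ be admissible and let $u$ be a hub. Consecutive positions on the rim of~$u$ are joined by a red edge, so the spokes of $A$ at $u$ cannot reach both. Hence they reach at most $2d_u$ of the $4d_u$ positions, and if they reach exactly $2d_u$ then these are all odd or all even. The number of spokes of $A$ at $u$ is therefore at most
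$$\begin{cases}
4d_u+1,&\text{if they reach every odd position;}\\
4d_u,&\text{if they reach every even position;}\\
2(2d_u-1)+1=4d_u-1,&\text{otherwise.}
\end{cases}$$
Let $I$ be the set of hubs of the first kind. If an edge $e=uv$ had both ends in~$I$, then $A$ would contain a path $c_{e,u},u,a_e,v,c_{e,v}$ between the ends of a red edge. So $I$ is independent. Summing over the hubs gives $|A|\leq8m+|I|$, with equality only if $A=A_I$. Conversely, each $A_I$ is admissible by Lemma~\ref{lem:colour}.
\end{proof}

\subsection{The main lemma}

If the spokes are heavy and the red edges have weight close to $-1$, then $\alpha(G)$ can be read off from the order of magnitude of~$Z$. For $q\notin\{1,2\}$, let $N=23m+n$ be the number of edges of $\Ghat$, and put
$$M=\max\bigl(3,\;3|q|,\;|q-1|^{-1},\;|q-2|^{-1}\bigr)^N\qquad\text{and}\qquad D=8m+\alpha(G).$$

\begin{lemma}\label{lem:main}
Let $q\notin\{1,2\}$, $\lambda\geq2M^2$ and $|\delta|\leq\lambda^{-N}$. Let $w$ give weight $\lambda$ to the spokes and weight $-1+\delta$ to the red edges. Then
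$$\frac{\lambda^D}{2M}\leq|Z(\Ghat;q,w)|\leq2M\lambda^D.$$
\end{lemma}

\begin{proof}
Keep $q$ fixed and regard $Z(\Ghat;q,w)$ as a polynomial $\varPhi(\lambda,\delta)$. Multiplying out its definition produces at most $3^N$ terms $\pm q^i\lambda^j\delta^k$. In each of them $j\leq N$ and $0\leq i\leq|\Vhat|-1\leq N$. So the absolute values of the coefficients of $\varPhi$ sum to at most~$M$.

For $A\subseteq S$ and $B\subseteq R$ we have $\kappa(\Vhat,A\cup B)=\kappa(V(\varGamma_A),B)$. Summing over $B$ first,
$$\varPhi(\lambda,0)=\sum_{A\subseteq S}\lambda^{|A|}\,Z(\varGamma_A;q,-1).$$
Inadmissible sets contribute zero, because $\varGamma_A$ then has a loop. By Lemmas \ref{lem:colour} and~\ref{lem:largest}, no power of $\lambda$ higher than $\lambda^D$ occurs here, and the coefficient of $\lambda^D$ is
$$L=(q-2)^m(q-1)^{\alpha(G)}\sum_I(q-1)^{2h(I)},$$
where $I$ ranges over the maximum independent sets. The terms of this sum are squares, so they cannot cancel. Keeping just one of them, and using $m+\alpha(G)+2h(I)\leq N$, we obtain $|L|\geq1/M$. Also $|L|\leq M$, since $L$ is a coefficient of~$\varPhi$.

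Every other monomial of $\varPhi$ is either $\lambda^j$ with $j<D$, or $\lambda^j\delta^k$ with $j\leq N$ and $k\geq1$. One of the second type has absolute value at most~$1$, so both types are bounded by $\lambda^{D-1}$. Consequently
$$|\varPhi(\lambda,\delta)-L\lambda^D|\leq M\lambda^{D-1}\leq\frac{\lambda^D}{2M},$$
and the lemma follows.
\end{proof}

\subsection{The main result}

\begin{theorem}\label{thm:main}
Let $(x,y)\in\mathbb Q^2$ with $q=(x-1)(y-1)\notin\{1,2\}$. Assume that $(x,y)$ can be shifted to points $(x_1,y_1)$ and $(x_2,y_2)$ with $|y_1|>1$ and $|y_2|<1$. Then $\planartutte(x,y)$ is NP-hard to approximate. In particular, it has no FPRAS unless $\RP=\NP$.
\end{theorem}

\begin{proof}
Let $\varUpsilon_1$ and $\varUpsilon_2$ be connected graphs that perform the two shifts. Given an instance $G$ of \textsc{Planar Independence Number}, construct~$\Ghat$. Take the least positive integer $k$ with $y_1^k-1>16M^2$, and put $\lambda=y_1^k-1$. Then take the least positive integer $\ell$ with $|y_2|^\ell\leq\lambda^{-N}$, and put $\delta=y_2^\ell$. Since $q$, $y_1$ and $y_2$ are constants, $k=O(N)$ and $\ell=O(N^2)$.

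Replace each spoke by $k$ parallel copies of~$\varUpsilon_1$ and each red edge by $\ell$ parallel copies of~$\varUpsilon_2$. This yields, in polynomial time, a connected planar graph~$G'$. With $w$ as in Lemma~\ref{lem:main}, equations (\ref{eq:TZ}) and~(\ref{eq:replace}) and the thickening rule give
$$(y-1)^{|V(G')|-1}\,T(G';x,y)=Z_{s|t}(\varUpsilon_1)^{k|S|}\,Z_{s|t}(\varUpsilon_2)^{\ell|R|}\,Z(\Ghat;q,w).$$
The three prefactors are non-zero rationals that can be computed in polynomial time. So an estimate of $|T(G';x,y)|$ to within a factor~$2$ provides an estimate $Y$ of $|Z(\Ghat;q,w)|$ to within a factor~$2$. By Lemma~\ref{lem:main} and the inequality $4M<\lambda^{1/2}$,
$$\lambda^{2D-1}<Y^2<\lambda^{2D+1}.$$
This determines the integer $D$, and with it $\alpha(G)=D-8m$.
\end{proof}

Theorem~8 of~\cite{GJ12} is a special case. It remains to identify points at which the two shifts exist, which we do by stretching and thickening, much as in~\cite{GJ08}.

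\begin{corollary}\label{cor:regions}
For rational $x$ and $y$, the problem $\planartutte(x,y)$ is NP-hard to approximate in each of the following cases:
\begin{enumerate}
\item $\min(x,y)<-1$ and $q\notin\{1,2\}$;
\item $x<1$, $y<1$, $q>2$ and $(x,y)\neq(-1,-1)$.
\end{enumerate}
\end{corollary}

\begin{proof}
A connected plane graph and its dual satisfy $T(G;x,y)=T(G^*;y,x)$ (see~\cite{Welsh}), so we are free to exchange $x$ and~$y$.
\begin{enumerate}
\item Assume $x<-1$. The denominator in~(\ref{eq:stretch}) then alternates in sign as $k$ grows, and its absolute value tends to infinity. If $y\neq1$, the $k$-stretches for two large consecutive values of $k$ therefore supply $y_1>1$ and $y_2\in(0,1)$. If $y=1$, exchange the coordinates, so that $x=1$ and $y<-1$. A single edge now supplies $y_1=y$, and a long stretch supplies $y_2=1+(y-1)/k\in(0,1)$. Either way, Theorem~\ref{thm:main} applies.

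\item By the first case we may assume $x,y\geq-1$, and then by symmetry that $-1<y<1$. The $2$-thickening shifts $(x,y)$ to $(x',y^2)$, where
$$x'=1-\frac{q}{1-y^2}\leq1-q<-1.$$
By the first case, $\planartutte(x',y^2)$ is NP-hard to approximate. By (\ref{eq:TZ}) and~(\ref{eq:replace}), doubling every edge reduces it to $\planartutte(x,y)$.\qedhere
\end{enumerate}
\end{proof}

The regions $x>1$, $y<-1$ and $y>1$, $x<-1$ of \cite[Corollary~9]{GJ12} have $q<0$ and fall under the first case. The remaining region of that corollary ($x,y<0$ and $q>5$) falls under the second, as does the lower branch of the hyperbola $q=3$, which is treated separately in \cite[Lemma~13]{GJ12}.

\end{document}
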